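\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\La{\Lambda}
\newcommand\e{\epsilon}
\newcommand\vp{\varphi}
\newcommand\h{\mathfrak h}
\newcommand\so{\mathfrak{so}}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cR{\mathcal R}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[Numbers of Killing Spinors in Supergravity]{Supergravity Backgrounds with Odd\\ and with Large Numbers of Killing Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A background of supergravity in dimension 10 or 11 has $N\le32$ Killing spinors, and all previously known examples with $N>16$ have even $N$. We prove that in dimension 11 every $N\le20$ is realized. In particular, there are homogeneous backgrounds with exactly 17 and exactly 19 Killing spinors, which disproves a conjecture of Duff. Next we find all plane waves with $N>16$. They are parametrized by an arbitrary 3-form on $\R^9$, and the generic one has $N=17$. Finally, we classify the type IIB backgrounds with $N>24$, and conclude that no simply connected one has $N=25$, $26$ or $27$.
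\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{background} of 11D supergravity is a connected Lorentzian spin manifold $(M,g)$ of dimension 11 with a closed 4-form $F$, subject to the field equations of \cite{CJS}. Its \emph{Killing spinors} are the solutions of
\begin{equation}\label{KS}
\nabla_Xs+\Omega_Xs=0,\qquad \Omega_X=\tfrac1{24}(3FX-XF).
\end{equation}
Here the signature is mostly plus, forms are identified with multivectors, and they act by the Clifford product with $X^2=g(X,X)$. The dimension $N\le32$ of the solution space is the number of supersymmetries. This paper concerns the question of which values of $N$ occur.

The backgrounds with $N=32$ were classified in \cite{FP}, and $N=30,31$ are impossible, see \cite{GGP1}. Those with $N>16$ are locally homogeneous \cite{FH}. The known non-maximal examples in this range are plane waves with $N=18,20,22,24$ \cite{CLP,GH2} or $N=26$ \cite{Mi}, and G\"odel-type solutions with $N=18,20$ \cite{HT}. A recent account is given in \cite{DGS}. The supersymmetry algebra itself does not force $N$ to be even \cite{GH1}. However, Duff \cite{D} conjectured a list of admissible values in which every $N>6$ is even.

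\begin{theorem}\label{T1}
For every $N$ with $0\le N\le20$ there is a background of 11D supergravity with exactly $N$ Killing spinors. For $N\ne13,14,15$ it can be taken simply connected. For $N=17$ and $N=19$ it can be taken to be a homogeneous plane wave on $\R^{11}$.
\end{theorem}

\begin{cor}
Duff's conjecture is false, even for simply connected homogeneous backgrounds with $N>16$.
\end{cor}

By a \emph{plane wave} we mean a background of the form
\begin{equation}\label{PW}
g=2\,du\,dv-\langle A(u)x,x\rangle\,du^2+|dx|^2,\qquad F=12\,du\wedge\theta(u),
\end{equation}
where $x\in\R^9$, $A(u)$ is symmetric and $\theta(u)\in\La^3\R^9$. It always has $N\ge16$. The waves of \cite{CLP,GH2,Mi} come from special constant 3-forms, for which the additional spinors appear in pairs. Blau, Meessen and O'Loughlin \cite{BMO} proved that plane waves with $N>16$ are homogeneous, and found $u$-dependent examples (see also \cite{OS}). We determine all of them. In Section 3 we attach to each $\theta\in\La^3\R^9$ an explicit homogeneous plane wave $M(\theta)$.

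\begin{theorem}\label{T2}
Every $M(\theta)$ has $N\ge17$, with equality for $\theta$ in a non-empty Zariski open set. Conversely, every plane wave with $N>16$ is locally isomorphic to some $M(\theta)$.
\end{theorem}

We also consider the top of the range for type IIB supergravity. There $N>28$ implies maximal supersymmetry \cite{GGPR2}, and the only local geometries with $N=28$ are the waves of Bena and Roiban \cite{BR,GGP2}. These waves have metric $2\,du\,dv-|x|^2du^2+|dx|^2$, $x\in\R^8$, and their 3-form and 5-form are constant multiples of
\begin{equation}\label{BRw}
du\wedge(dx^{12}+dx^{34}+dx^{56}+dx^{78}),\qquad du\wedge(dx^{1234}-dx^{5678}).
\end{equation}

\begin{theorem}\label{T3}
A type IIB background with $N>24$ is locally either maximally supersymmetric or a Bena--Roiban wave with $N=28$. In particular, no simply connected type IIB background has $N=25$, $26$ or $27$.
\end{theorem}

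\begin{rk}
The bound in Theorem \ref{T3} is sharp, since there are waves with $N=24$ \cite{BR}. We do not obtain the complete list of values of $N$. We leave $N=21,23$ undecided, and we do not treat $N>24$ in 11D or $N<24$ in type IIB.
\end{rk}

Our use of isotropy algebras parallels the work of Kruglikov and Winther \cite{KW} on almost complex structures. There one first determines an isotropy algebra from the data at a point, and then reconstructs the homogeneous model from the isotropy representation. For Theorems \ref{T1} and \ref{T2} the algebra is the isotropy $\mathfrak{spin}(7)$ of one spinor, which was used for null Killing spinors in \cite{GaGP}. For Theorem \ref{T3} it is the isotropy of the background. We produce its elements from spinors with equal Dirac currents, following \cite{FS}, and restrict to null geodesics, which is an infinitesimal form of the Penrose limit \cite{BFP}. The bound on the rank of the 3-form is also the starting point of \cite{GGPR2,GGP2}.

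Sections 2--5 contain the proofs of Theorems \ref{T1} and \ref{T2}, and Section 6 that of Theorem \ref{T3}. No computer calculation is needed.

\section{Killing spinors of waves}

Let $E=\R^9$ and let $\Sigma=\R^{16}$ be its spinor module. We use the following standard facts.
\begin{itemize}
\item $\op{End}\Sigma=\La^0E\oplus\dots\oplus\La^4E$. Forms of degree $0,1,4$ act symmetrically, and $\so(\Sigma)=\La^2E\oplus\La^3E$.
\item A unit vector $e$ has 8D eigenspaces $\Sigma_\pm$, and both maps $\La^2e^\perp\to\so(\Sigma_\pm)$ are isomorphisms (triality).
\item A unit spinor $\e$ satisfies $e\e=\e$ for the unit vector $e$ given by $\langle e,x\rangle=\langle\e,x\e\rangle$. Moreover $\Sigma_-=e^\perp\e$.
\end{itemize}

Consider the fields
\begin{equation}\label{pp}
g=2\,du\,(dv+a)+H\,du^2+|dx|^2,\qquad F=12\,du\wedge\theta .
\end{equation}
Here $a$ is a 1-form on $E$, and we write $da=-4\vp$. The function $H$ and the 3-form $\theta$ on $E$ may also depend on $u$. The field equations say that $\theta$ and $\vp$ are closed and coclosed on $E$, and that
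\begin{equation}\label{Ein}
-\tfrac12\Delta H+8|\vp|^2=72|\theta|^2 .
\end{equation}
We use the frame $n=\partial_v$, $\ell=\partial_u-\frac12H\partial_v$, $e_i=\partial_i-a_i\partial_v$, and identify $\Sigma$ with the kernel of $\ell$. A spinor is uniquely written as $s=\e+\frac12n\chi$ with $\e,\chi\in\Sigma$. For $x\in E$ put
\begin{gather*}
\cX=3\theta+\vp,\qquad \cY=\theta-\vp,\\
Z_x=3\theta x+x\theta,\qquad C_x=Z_x-[\vp,x].
\end{gather*}
Note that $[\vp,x]=-2\iota_x\vp$ is a vector.

\begin{lem}
The spinor $s$ is Killing iff $\e=\e(u)$, $\chi=\chi(u,x)$ and
\begin{equation}\label{K}
\dot\e=\cY\e,\qquad \partial_y\chi=-C_y\e\ \ (y\in E),\qquad
\dot\chi+\cX\chi+\tfrac12(\op{grad}H)\e=0 .
\end{equation}
\end{lem}

\begin{proof}
By the Koszul formula $n$ is parallel, the frame is parallel along $n$, and
$$
\nabla_{e_i}\ell=[\vp,e_i],\qquad \nabla_\ell\ell=-\tfrac12\op{grad}H,\qquad \nabla_\ell e_i\equiv[\vp,e_i]\mod n .
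$$
So the spin connection is $\frac12[\vp,y]\,n$ in the direction $y\in E$, and $\vp-\frac14(\op{grad}H)\,n$ in the direction $\ell$. Since $F=12n\theta$, we have $\Omega_n=0$, $\Omega_y=\frac12nZ_y$ and $\Omega_\ell s=-\theta\e+\frac32n\theta\chi$. Substitute these into \eqref{KS}.
\end{proof}

Suppose now that $\theta$ and $\vp$ do not depend on $x$, and that $H=-\langle Bx,x\rangle$ with $B$ symmetric. Then $\chi=\chi_0(u)-C_x\e$, and \eqref{K} becomes
\begin{equation}\label{K2}
\dot\chi_0=-\cX\chi_0,\qquad \dot\e=\cY\e,\qquad U_x\e=0\ \ (x\in E),
\end{equation}
where $U_x=Bx+\dot C_x+\cX C_x+C_x\cY$. The solutions with $\e=0$ give 16 Killing spinors. With $\theta'=\dot\theta+[\vp,\theta]$ and $A=B-\op{ad}_\vp^2$, expansion gives
\begin{equation}\label{U}
U_x=Ax+3\theta'x+x\theta'+9\theta^2x+6\theta x\theta+x\theta^2 .
\end{equation}
For a $p$-form $\omega$ we have $\sum e_i\omega e_i=(-1)^p(9-2p)\omega$, and $\theta^2+|\theta|^2$ is a 4-form. Hence
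\begin{equation}\label{tr}
\sum e_iU_{e_i}=\op{tr}A-72|\theta|^2=\op{tr}B+8|\vp|^2-72|\theta|^2 .
\end{equation}
Thus \eqref{Ein} holds whenever the operators $U_x$ have a non-zero common kernel.

If $\theta,\vp,B$ are constant, we take $a=\langle[\vp,x],dx\rangle$. The substitution $x\mapsto\exp(u\op{ad}_\vp)x$ then transforms \eqref{PW} into \eqref{pp}, where $(A(u),\theta(u))$ is the pair $(A,\theta)$ rotated by $\exp(u\op{ad}_\vp)$. So a solution \eqref{pp} with constant data is a plane wave. It is homogeneous, because a plane wave is homogeneous along the levels of $u$, and $\partial_u$ is one more symmetry.

\section{Reconstruction from the isotropy of a spinor}

Fix a unit spinor $\e$ and its vector $e$. Under the isotropy algebra $\mathfrak{spin}(7)$ of $\e$ we have
$$
\Sigma=E\e\oplus\Sigma_7,\qquad \Sigma_7=\Sigma_+\cap\e^\perp,\qquad
\La^2e^\perp=\mathfrak{spin}(7)\oplus\La^2_7 .
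$$
An element $\nu\in\La^2_7$ acts on $\Sigma_+$ as a rotation in the plane $\langle\e,\nu\e\rangle$. In particular $\nu\Sigma_7\subset\R\e$. Taking the trace of $\nu^2$ on $\Sigma_+$ we get $|\nu\e|^2=4|\nu|^2$.

Given $\theta\in\La^3E$, write $\theta=e\wedge(\alpha_{21}+\alpha_7)+\beta$ with $\alpha_{21}\in\mathfrak{spin}(7)$, $\alpha_7\in\La^2_7$ and $\beta\in\La^3e^\perp$. Define $b\in e^\perp$ by $\beta\e=eb\,\e$, and set
\begin{equation}\label{Mth}
\vp=\alpha_7-3\alpha_{21}+e\wedge b,\qquad \langle Bx,y\rangle=\langle C_x\e,C_y\e\rangle .
\end{equation}
Let $M(\theta)$ be the wave \eqref{pp} with these constant data.

\begin{prop}\label{P1}
For the data \eqref{Mth} we have $\cY\e=0$ and $U_x\e=0$ for all $x$. Hence $M(\theta)$ is a background with $N\ge17$.
\end{prop}

\begin{proof}
We have $\theta\e=(\alpha_7+eb)\e=\vp\e$, so $\cY\e=0$. Next, $Z_x=6\iota_x\theta-2x\theta$, and $\langle\nu\e,\theta\e\rangle=\langle\nu,4\alpha_7+e\wedge b\rangle$ for all $\nu\in\La^2E$. Therefore
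\begin{equation}\label{phi}
\langle y\e,Z_x\e\rangle=6\theta(x,y,e)-2\langle(x\wedge y)\e,\theta\e\rangle=-2\vp(x,y).
\end{equation}
This says that $C_x\e\in\Sigma_7$.

The component of $\cX$ that maps $\Sigma_+$ to itself is $4\alpha_7$, so $\cX\Sigma_7\subset E\e$. Finally, $C_y=\cX y+y\cY-2[\vp,y]$ gives $\cX y\e\equiv C_y\e$ modulo $E\e$. Thus
$$
\langle y\e,\cX C_x\e\rangle=-\langle\cX y\e,C_x\e\rangle=-\langle Bx,y\rangle .
$$
Since $\cX C_x\e\in E\e$, this means that $\cX C_x\e=-(Bx)\e$, i.e.\ $U_x\e=0$.
\end{proof}

\begin{lem}\label{uniq}
For given $\theta$ and unit $\e$ there is exactly one pair $(A,\theta')\in S^2E\oplus\La^3E$ for which all operators \eqref{U} annihilate $\e$.
\end{lem}

\begin{proof}
Proposition \ref{P1} provides one pair. The difference $(A_1,\theta_1)$ of two pairs satisfies $(A_1x+3\theta_1x+x\theta_1)\e=0$. The scalar product with $x\e$ gives $A_1=0$. Now apply the construction \eqref{Mth} to $\theta_1$. Then $Z_x\e=0$, so $\vp=0$ by \eqref{phi}, and $B=0$. By Proposition \ref{P1} and \eqref{tr} we get $\theta_1=0$.
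\end{proof}

Let a plane wave \eqref{PW} have $N>16$. Then \eqref{K2}, with $a=0$, has a solution with $\e(u)\ne0$. Its length is constant, and we normalize it to 1. By Lemma \ref{uniq},
$$
\dot\theta=[\vp,\theta],\qquad\dot\e=\theta\e=\vp\e,\qquad A=B-\op{ad}_\vp^2,
$$
where $\vp$ and $B$ are now the functions \eqref{Mth} of $(\theta(u),\e(u))$. These functions are $Spin(9)$-equivariant. So the solution of this system of ODEs is the orbit of the initial value under $\exp(u\vp(0))$. After a rotation $\e(0)$ is our fixed spinor, and the wave is locally $M(\theta(0))$.

The condition that the $U_x$ have 1D common kernel is Zariski open in $\theta$, and it implies $N=17$. The next section gives a wave satisfying it. By Lemma \ref{uniq} its operators $U_x$ are those of some $M(\theta)$, so this will finish the proof of Theorem \ref{T2}.

\section{The case of odd $N>16$}

We deform the wave of \cite{Mi} and count the spinors that survive. Split $E=\R^7\oplus\Pi$ with $\Pi=\langle e_8,e_9\rangle$. Let $I=e_8e_9$, and let $\Sigma_\pm$ be the eigenspaces of $e_9$.

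For $\theta_0\in\La^3\R^7$ the operator $I\theta_0$ is symmetric, traceless, and commutes with $e_8$ and $e_9$. By dimensions, its restriction gives an isomorphism $\La^3\R^7\simeq S^2_0\Sigma_+$. Choose a 5D subspace $K_+\subset\Sigma_+$, with orthogonal complement $W_+$. Let $P$ be the orthogonal projection of $\Sigma$ onto $K=K_+\oplus e_8K_+$, and let $\tau=2P-1$. The operator $4\tau-1$ is traceless, so there is $\theta_0\in\La^3\R^7$ with $\theta_0=I(4\tau-1)$.

For $\alpha\in\La^2e_9^\perp$ consider the constant data
\begin{equation}\label{tw}
\theta=\theta_0+e_9\alpha,\qquad\vp=3I-3\alpha,\qquad B|_{\R^7}=144,\qquad B|_\Pi=0 .
\end{equation}
Separating the terms of degree 0 and 1 in $\alpha$, we have
$$
\cX=12I\tau+3(e_9-1)\alpha,\qquad \cY=4I(\tau-1)+(e_9+3)\alpha,
$$
and $C_x=C^0_x+C^1_x$, where
$$
C_x^0=I(12\tau-6)x+xI(4\tau+2),\qquad C_x^1=3(e_9+1)\alpha x+x(e_9-3)\alpha .
$$
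For $x\in\Pi$ this gives $C^0_x=8xI(1-\tau)$. For $x\in\R^7$ it gives $C^0_x=12I\tau x$ on $K$.

\begin{lem}\label{surv}
If $\e\in K_+$ and $\alpha\e=0$, then $\cY\e=0$ and $U_x\e=0$ for all $x$.
\end{lem}

\begin{proof}
Clearly $\cY\e=0$ and $C^1_x\e=0$. For $x\in\Pi$ also $C_x^0\e=0$ and $Bx=0$. For $x\in\R^7$ the spinor $C_x\e=12I\tau x\e$ lies in $\Sigma_+$, where $\cX=12I\tau$. So $\cX C_x\e=-144x\e$.
\end{proof}

\begin{prop}\label{exact}
Suppose that $\alpha$ preserves $K_+$, that $L=K_+\cap\ker\alpha$ is non-zero, and that $P\alpha e_8$ is injective on $L$. Let $\alpha_m\in\La^2e_9^\perp$ satisfy $\alpha_mL=0$ and $\alpha_m/t_m\to\alpha$, where $0<t_m\to0$. Then for large $m$ the data \eqref{tw} of $\alpha_m$ define a background for which the common kernel of the $U_x$ is $L$. It has $N=16+\dim L$.
\end{prop}

\begin{proof}
By Lemma \ref{surv} the common kernel contains $L$, and each element of $L$ is a constant solution of \eqref{K2}. So only the upper bound on the kernel is needed. If it fails, then along a subsequence the kernels contain unit spinors $\eta_m\perp L$ that converge to some $\eta$.

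Write the $m$-th operator as $U^0_x+t_mU^1_x+o(t_m)$, and let $x\in\Pi$. Then $U^0_x=-32x(1-\tau)$. Hence $\eta\in K$. Also $PU_x^0=0$, which gives $PU^1_x\eta=0$. The operators $C^0_x$ and $4I(\tau-1)$ annihilate $\eta$, and $PC^0_x=0$. Therefore $PU^1_x\eta=12IPC^1_x\eta$, so that
$$
PC^1_x\eta=0\qquad(x\in\Pi).
$$
Decompose $\eta=\eta_++\eta_-$ with $\eta_\pm\in\Sigma_\pm$. Since $C^1_{e_9}=4\alpha$, we get $P\alpha\eta_\pm=0$. So $\eta_+\in L$, and $\eta\perp L$ forces $\eta_+=0$. Next, $C^1_{e_8}\eta_-=6\alpha e_8\eta_--4e_8\alpha\eta_-$, whence $P\alpha e_8\eta_-=0$. Thus $\e=e_8\eta_-$ lies in $L$, and $P\alpha e_8\e=P\alpha\eta_-=0$. By injectivity $\eta_-=0$, which contradicts $|\eta|=1$.
\end{proof}

It remains to choose $\alpha$ and $K_+$. Take an orthonormal basis $f_1,\dots,f_8$ of $e_9^\perp$ such that $f_1\cdots f_8=e_9$ on $\Sigma$ and $e_8=(f_1+f_5)/\sqrt2$. Put
$$
\alpha(a_1,a_2)=a_1(f_{12}+f_{34})+a_2(f_{56}+f_{78}),\qquad\alpha=\alpha(1,2).
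$$
All these forms annihilate the 4-plane $Q=\{\e\in\Sigma_+:f_{1234}\e=\e\}$. On its complement $Q^\perp\subset\Sigma_+$ the form $\alpha$ acts as $2f_{12}+4f_{56}$, which is invertible. Split $Q^\perp=Q_1\oplus Q_2$ into orthogonal $\alpha$-invariant planes.

For $\e\in Q$ we have $e_8\alpha e_8\e=-2(e_8\wedge\iota_{e_8}\alpha)\e=-2(J'+J'')\e$, where
$$
J'=\tfrac12f_{12}+f_{56},\qquad J''=f_{16}+\tfrac12f_{52}.
$$
Each of $J',J''$ is a sum of two commuting complex structures with different positive coefficients, and so is invertible. Moreover $J'Q=Q$ and $J''Q=Q^\perp$. The injectivity condition says that $(J'+J'')\e\notin W_+$ for $0\ne\e\in L$.

{\bf N=17}. Let $L\subset Q$ be any line and let $K_+=Q^\perp\oplus L$. Then $W_+\subset Q$, and the condition holds because $J''\e\ne0$.

{\bf N=19}. Choose $\e_0\in Q$ with $0\ne J''\e_0\in Q_1$, and let $w=J'\e_0$. Put $L=Q\cap w^\perp$ and $K_+=Q_1\oplus L$, so that $W_+=Q_2\oplus\R w$. Suppose $\e\in L$ and $(J'+J'')\e\in W_+$. Then $J'\e\in\R w$, so $\e\in\R\e_0$. Hence $J''\e\in Q_1\cap Q_2$, and $\e=0$.

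In both cases Proposition \ref{exact} applies to $\alpha_m=\alpha/m$. We obtain homogeneous plane waves on $\R^{11}$ with $N=17$ and $N=19$. This also completes the proof of Theorem \ref{T2}.

\section{The remaining values $N\le20$}

Plane waves on $\R^{11}$ with $N=18$ and $N=20$ are given in \cite{CLP,GH2}. Below we use that $\cX$ is an arbitrary element of $\so(\Sigma)$, and that it determines both $\theta$ and $\vp$.

\begin{lem}\label{nosup}
Let $\cX:E\to\so(\Sigma)$ be a polynomial map whose components $\theta,\vp$ are closed and coclosed. Then \eqref{Ein} has a polynomial solution $H(x)$ for which the Killing spinors are exactly those with $\e=0$, $\chi=\chi(u)$ and $\dot\chi+\cX(x)\chi=0$.
\end{lem}

\begin{proof}
Let $\deg\cX\le k$. By adding a harmonic polynomial to a polynomial solution we arrange that $\deg H>2k+2$. By \eqref{K} the degree of $\chi$ in $x$ is at most $k+1$, so that of $(\op{grad}H)\e$ is at most $2k+1$. Hence $\e=0$.
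\end{proof}

\subsection{The values $N\le12$ and $N=16$}
We use holomorphic profiles, in the spirit of \cite{MM}. Let $W\subset\Sigma_\pm$ be a 4-plane. By triality it is invariant under the product $yz$ of some orthonormal $y,z\in E$. Put $\zeta=y+iz$, and let $p,q$ be a basis of $W_\C\cap\ker\zeta$. The operator $\Xi=p\wedge q\in\so(\Sigma)_\C$ satisfies $\zeta\Xi=0$. Comparison of degrees shows that $\zeta\wedge$ and $\iota_\zeta$ annihilate both of its components. So the components of $\op{Re}(\langle\zeta,x\rangle^k\Xi)$ are closed and coclosed. For $k\ge1$ the common kernel of its values is $W^\perp$.

Write $16-N=d_++d_-$ with $d_\pm\in\{0,4,5,6,7,8\}$. Choose 4-planes $W_1,W_2,\dots$, each in $\Sigma_+$ or in $\Sigma_-$, that span subspaces of dimensions $d_\pm$ in $\Sigma_\pm$. Apply Lemma \ref{nosup} to
$$
\cX=\sum_{k\ge1}\op{Re}(\langle\zeta_k,x\rangle^k\Xi_k).
$$
The terms have different positive degrees, so $\chi$ is constant and orthogonal to every $W_k$. This gives a background on $\R^{11}$ with exactly $N$ Killing spinors.

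\subsection{The values $N=13,14,15$}
Here we make $u$ periodic and use the spin structure defined by our frame. The Killing spinors of the quotient are the periodic solutions. For $N=14$, apply Lemma \ref{nosup} to a constant $\cX$ of rank 2 and take a generic period.

For $N=13,15$ we use \eqref{tw} with $\alpha(a_1,a_2)$. This form has double eigenvalues $\pm2ia_1$, $\pm2ia_2$ on $\Sigma_-$. If $s$ is an eigenvector, then $\cX$ preserves $\langle s,I\tau s\rangle$, and its eigenvalues $i\lambda$ there satisfy $\lambda^2\pm12a_j\lambda=144$. So $\Sigma$ splits into four 4-planes, on which $\cX$ rotates with positive frequencies $\lambda_j^\pm$ determined by
$$
\lambda_j^+\lambda_j^-=144,\qquad\lambda_j^+-\lambda_j^-=12a_j .
$$
For an integer $m\ge2$ let $\nu=12/\sqrt{m^2-1}$, $a_1=\nu/6$ and $a_2=(4-\frac3{m+2})\nu/12$. The frequencies are then $\nu$ times
$$
m+1,\qquad m-1,\qquad m+2,\qquad m-2+\tfrac3{m+2}.
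$$
Hence the solutions $\chi_0$ of period $2\pi/\nu$ form a 12D space. Since $a_1\to0$ and $a_2/a_1\to2$, Proposition \ref{exact} applies with either choice of $K_+$ from Section 4. For large $m$ the quotient has $N=12+\dim L$, which is 13 or 15. Theorem \ref{T1} is proved.

\section{Type IIB backgrounds with $N>24$}

\subsection{The equations}
Let $V=\R^{1,9}$ be a tangent space, and let $S^\pm$ be its real half-spin modules. They are dual to each other, and 3-forms correspond bijectively to skew forms on $S^+$. Define $\kappa$ by $g(\kappa(s,t),X)=\langle s,Xt\rangle$. Then $\kappa(s,s)s=0$, and $\kappa(s,s)$ is a non-zero null vector for real $s\ne0$. All pairings are extended complex bilinearly.

The Killing spinors of type IIB supergravity are sections of $S^+_\C$. Their values at a point form a real subspace $S'$ of dimension $N$. By \cite{FHM}, for a Killing spinor $s$ the field $\xi_s=\kappa(\bar s,s)$ is a Killing vector that preserves all the fields, and for $N>24$ such vectors span each tangent space. So the scalar fields are constant. After a constant rescaling of the complex 3-form $G$ and the real self-dual 5-form $F$, the Killing spinor equations \cite{S} are
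\begin{equation}\label{IIB}
\nabla_Xs+\Omega_Xs=0,\qquad \Omega_Xs=iFXs+(XG+2GX)\bar s,\qquad Gs=0 .
\end{equation}
Here $F$ annihilates $S^+$. Multiplication of $G$ by a constant phase is a duality transformation, and we work modulo such.

Let $\cR$ be the curvature of $\nabla+\Omega$. It annihilates $S'$. From the field equations we need the following \cite{S,GGPR1}: $dG=0$, the forms $d{*G}$ and $dF$ are constant multiples of $F\wedge G$ and $G\wedge\bar G$, and $\sum e^a\cR(e_a,X)=0$ if $G=0$.

For a null vector $\ell$ we now write $E=\ell^\perp/\ell=\R^8$. Its half-spin modules are $\Sigma_\pm=S^\pm\cap\ker\ell$, with scalar products denoted by a dot. For $\e\in\Sigma_+$ and $t\in S^-$ the pairing $\langle\e,t\rangle$ is a fixed non-zero multiple of $\e\cdot\ell t$. Let $\gamma\in\La^2E_\C$ and $\Psi\in\La^4E$ be the projections of $2\iota_\ell G$ and $2\iota_\ell F$. Then $\gamma=\ell G$ on $\Sigma_+^\C$. We use the following consequence of triality.
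\begin{itemize}
\item[(T)] A real 2-form of rank 2 on $\Sigma_+$ is a non-zero multiple of a complex structure both on $E$ and on $\Sigma_-$.
\end{itemize}

\begin{lem}\label{trans}
If a real subspace $R\subset S^+_\C$ has codimension at most 8, then $R+\Sigma_+^\C=S^+_\C$ for a dense set of null lines.
\end{lem}

\begin{proof}
The spaces $\Sigma_+^\C$ of two different null lines are complementary. So a non-zero covector annihilating $R$ vanishes on at most one of them. The exceptional lines thus form a semi-algebraic subset of $S^8$ of dimension at most 7.
\end{proof}

\subsection{The isotropy algebra}
In this subsection $G\ne0$. Its kernel on $S^+_\C$ contains $S'+iS'$, which has complex dimension at least 13. The rank of $G$ is even, so it equals 2. Consequently $S^c=S'\cap iS'$ has complex dimension at least 11, and $K^c=S^c\cap\Sigma_+^\C$ has complex dimension at least 3 for every $\ell$.

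Let $\h\subset\so(V)$ be the isotropy algebra of the background. By \eqref{IIB},
$$
g(\nabla_X\xi_s,Y)=-2\op{Re}\bigl(i\langle\bar s,YFXs\rangle+h_s(X,Y)\bigr),
$$
where $h_s(X,Y)=\langle s,Y(X\bar G+2\bar GX)s\rangle$. Let $\e\in S^c$. The Killing spinors with values $e^{it}\e$ at our point give Killing vectors with the same value there. Taking their differences we conclude that $h_\e\in\h_\C$.

\begin{lem}\label{realker}
For every $\ell$ the kernel of $\gamma$ on $\Sigma_+^\C$ is invariant under conjugation.
\end{lem}

\begin{proof}
We may assume that $\gamma$ has rank 2. For $\e\in K^c$ the element $h_\e$ annihilates $\ell$. The 2-form it induces on $E$ is proportional to
$$
\e\cdot y(x\bar\gamma-2\bar\gamma x)\e=4(\e\cdot\e)\,\bar\gamma(x,y)-(xy\e)\cdot\bar\gamma\e .
$$
By triality this acts on $\Sigma_+^\C$ as $4(\e\cdot\e)\bar\gamma+c\,\e\wedge\bar\gamma\e$, with a universal constant $c\ne0$. It commutes with $\gamma$, and $\gamma\e=0$. Hence
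\begin{equation}\label{com}
4(\e\cdot\e)[\gamma,\bar\gamma]+c\,\e\wedge\gamma\bar\gamma\e=0\qquad(\e\in K^c).
\end{equation}

Suppose $K^c$ is not totally isotropic. Then \eqref{com} gives $\e\wedge[\gamma,\bar\gamma]=0$ for all $\e\in K^c$. As $\dim K^c\ge3$, we get $[\gamma,\bar\gamma]=0$. The Hermitian adjoint of $\gamma$ is $-\bar\gamma$, so $\gamma$ is normal and $\ker\gamma=\ker\bar\gamma$.

Suppose $K^c$ is totally isotropic. Then by \eqref{com} the operator $\gamma\bar\gamma$ is scalar on $K^c$. Its rank is at most 2, so the scalar is zero, and $\bar\gamma K^c=0$. Thus the 6D space $\ker\gamma$ contains $K^c\oplus\bar K^c$, and so coincides with it.
\end{proof}

\begin{prop}\label{null}
After multiplication by a constant phase, $G$ is real. At each point $G=n\wedge\omega$, where $n$ is null and $\omega$ is a non-zero multiple of a complex structure on $n^\perp/n$. Moreover $F=n\wedge\Phi$ with $\Phi\in\La^4(n^\perp/n)$.
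\end{prop}

\begin{proof}
Let $R=\ker G\cap\ker\bar G\subset S^+_\C$. For generic $\ell$ we have $\gamma\ne0$, and then $\ker\gamma=\ker G\cap\Sigma_+^\C$ by dimensions. By Lemma \ref{realker} this 6D space lies in $R$. Two such null lines give $\dim_\C R\ge12$. Lemma \ref{trans} then gives $\dim_\C R-8\ge6$, so $R=\ker G$. A skew form of rank 2 is determined by its kernel up to scale, so $G$ is real up to a phase. By local homogeneity the phase is constant.

Now $\bar G\e=0$ for $\e\in S^c$. Since $XG+2GX=4\iota_XG-XG$, we obtain $h_\e=4\iota_{\kappa(\e,\e)}G$. So $\iota_vG\in\h$ for all $v$ in the span $V_0$ of the real and imaginary parts of these $\kappa(\e,\e)$. If $X\perp V_0$, then $S^c$ is isotropic for $\langle\cdot,X\cdot\rangle$. As $\dim S^c>8$, this form is degenerate, and $X$ is null. Hence $V_0$ contains a null hyperplane.

The Clifford square $G^2$ is the sum of a scalar and a 4-form, and $\iota_v(G^2)=[\iota_vG,G]=0$ for $v\in V_0$. So $G^2$ is a scalar, and it vanishes because $G$ has a kernel. Write $Gs=\langle s,p\rangle q-\langle s,q\rangle p$ on $S^+$, with independent $p,q\in S^-$. Then $Gp=0$. From $\sum e^aGe_a=-4G$ and the polarization of $\kappa(p,p)p=0$ we get
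$$
0=-4Gp=\kappa(p,p)q-\kappa(p,q)p=\tfrac32\kappa(p,p)q .
$$
Thus $n=\kappa(p,p)$ satisfies $nG=0$ on $S^+$. The space $\La^2V\oplus\La^4V$ acts faithfully on $S^+$, so $\iota_nG=0$ and $n\wedge G=0$. Hence $G=n\wedge\omega$. The claim on $\omega$ is (T), applied to any $\ell$ with $g(\ell,n)\ne0$.

The space $V_0\cap n^\perp$ projects onto $n^\perp/n$, and for $v$ in it $\iota_vG=-n\wedge\iota_v\omega$. So $\h$ contains all null rotations about $n$. The 5-forms invariant under them are those of the form $n\wedge\Phi$.
\end{proof}

\subsection{The curvature along null geodesics}
From now on $G$ is real, possibly zero. We work in a parallel frame along the null geodesic with velocity $\ell$, and a prime denotes the derivative along it. Let $A$ be the Jacobi operator of $\ell$ on $E$. Define real-linear operators
$$
\vartheta\e=-\gamma\bar\e\ \text{ on }\Sigma_+^\C,\qquad
\Theta\chi=i\Psi\chi+2\gamma\bar\chi\ \text{ on }\Sigma_-^\C,\qquad Z_x=\Theta x+x\vartheta .
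$$
Let $\e\in\Sigma_+^\C$, and let $X\perp\ell$ have class $x\in E$. From \eqref{IIB} we read off
$$
\Omega_\ell\e=-\vartheta\e,\qquad\ell\,\Omega_\ell=\Theta\ell,\qquad\ell\,\Omega_X\e=Z_x\e .
$$
The second identity holds for arbitrary forms in place of $F$ and $G$, so $\ell(\nabla_X\Omega)_\ell\e=0$. The remaining terms of the curvature give
\begin{equation}\label{curv}
\ell\,\cR(\ell,X)\e=(Ax+Z_x'+\Theta Z_x+Z_x\vartheta)\e .
\end{equation}

\begin{prop}\label{geod}
For every $\ell$ we have $\gamma'=0$, $\Psi'=0$ and $[\Psi,\gamma]=0$. The operator $A$ is a scalar, and $\Psi^2-4\gamma^2=A$ on $\Sigma_-$.
\end{prop}

\begin{proof}
The space $K=S'\cap\Sigma_+^\C$ has real dimension at least 9. A Killing spinor with value $\e\in K$ stays in $\ker\ell$ along the geodesic, because $(\ell s)'=-\Theta\ell s$. There $\gamma s=0$, so also $\gamma\bar s=0$ and $s'=0$. Hence $\gamma'\e=0$. The right-hand side of \eqref{curv} reduces to $(Ax)\e+(\Theta'+\Theta^2)x\e$, and so
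\begin{equation}\label{MB}
(Ax)\e+\mathcal Mx\e+\mathcal Bx\bar\e=0\qquad(\e\in K),
\end{equation}
where $\mathcal M=4\gamma^2-\Psi^2+i\Psi'$ and $\mathcal B=2\gamma'+2i[\Psi,\gamma]$.

We claim that $\mathcal B=0$. This is clear if $G=0$. Otherwise apply \eqref{MB} to $\e$ and $i\e$ for $\e\in K^c$. It follows that $\mathcal B$ annihilates all spaces $E_\C\bar\e$. Such a space is all of $\Sigma_-^\C$ if $\e$ is not isotropic, and by triality different isotropic lines give different 4-planes. So $\mathcal B$ has rank at most 3, and its real part $2\gamma'$ has rank at most 6 on $\Sigma_-$. On $\Sigma_+$ the rank of $\gamma'$ is at most 2, since $\gamma'K=0$. By (T) we get $\gamma'=0$. The real operator $[\Psi,\gamma]$ now annihilates $E\eta=\Sigma_-$, where $\eta$ is a non-zero real or imaginary part of some $\e\in K^c$. The claim follows.

Thus $\mathcal Mx\e=-(Ax)\e$ on $K+iK$, a space of complex dimension at least 5. The operator $\mathcal M$ is symmetric. If $x,y$ were eigenvectors of $A$ with different eigenvalues, this space would be isotropic for the non-degenerate form $x\e\cdot y\eta$ on $\C^8$, which is impossible. So $A$ is a scalar. Since $K+iK$ contains a non-isotropic vector, $\mathcal M=-A$. Its real and imaginary parts give the remaining claims.
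\end{proof}

\subsection{The case $G=0$}
By \eqref{curv} and Proposition \ref{geod}, the operator $\ell\,\cR(\ell,X)$ annihilates $\Sigma_+^\C$ for $X\perp\ell$. It also annihilates $S'$. By Lemma \ref{trans} and continuity it vanishes for all null $\ell$.

For any $s\in S^+_\C$ the tensor $T=\cR(\cdot,\cdot)s$ lies in the module of $T\in\La^2V\otimes S^+_\C$ with $\sum e^aT(e_a,\cdot)=0$. This module is irreducible, of dimension 560. The conditions $\ell\,T(\ell,X)=0$, for all null $\ell$ and $X\perp\ell$, define a submodule. It is proper, since it does not contain $m\wedge(e_1\otimes e_1t-e_2\otimes e_2t)$, where $m$ is null, $e_1,e_2\perp m$ are orthonormal, and $0\ne t\in S^-\cap\ker m$. Hence $\cR=0$, and the background is locally maximally supersymmetric.

\subsection{The case $G\ne0$}
Proposition \ref{null} gives $F\wedge G=0$ and $G\wedge\bar G=0$, so $G$ and $F$ are closed and coclosed. Therefore each of $\nabla G$ and $\nabla F$ lies in an irreducible module, namely the Cartan product of $V$ with $\La^3V$, respectively with the self-dual 5-forms. The conditions that $\gamma'=0$, respectively $\Psi'=0$, for all $\ell$ define proper submodules of these. So $\nabla G=0$ and $\nabla F=0$. In the same way the Weyl tensor vanishes, because $A$ is a scalar for all $\ell$.

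Normalize $n$ by fixing $|\omega|$. Then $n$ is parallel. By Proposition \ref{geod} we have $\op{Ric}(\ell,\ell)=8A=c\,g(n,\ell)^2$ with a constant $c>0$. Since $\op{Ric}(n,\cdot)=0$, it follows that $\op{Ric}=c\,n\otimes n$. Thus the Riemann tensor is parallel. After a constant rescaling of $n$ it agrees with that of the symmetric space $2\,du\,dv-|x|^2du^2+|dx|^2$. By Cartan's theorem the two metrics are locally isometric, and the parallel forms become $G=du\wedge\omega$ and $F=du\wedge\Phi$ with constant $\omega,\Phi$.

By (T) the stabilizer of $\omega$ in $Spin(8)$ acts on $\Sigma_-$ as $U(4)$. The form $\Phi$ is determined by its action on $\Sigma_-$, which is symmetric and traceless. By Proposition \ref{geod} this action is a multiple of an involution that commutes with $\omega$. All traceless symmetric involutions of this kind are conjugate under $U(4)$. So a rotation takes $G$ and $F$ to multiples of the forms \eqref{BRw}. These are the waves of \cite{BR}, which have $N=28$. This completes the proof of Theorem \ref{T3}.

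\end{document}
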